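\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\title{Stochastic Load Balancing and the Harmonic Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fixed assignments of independent random jobs to unrelated machines, with the goal of minimizing the expected makespan. Gupta, Kumar, Nagarajan and Shen gave an $O(1)$-approximation with a large constant. We give a $(2+h+\eps)$-approximation, where $h=1.691\ldots$ is the harmonic constant of bin packing. We also show that any ratio below $\frac32+h$ is NP-hard, and that the configuration relaxation has integrality gap at least $2+h$. Thus both classical bounds for deterministic jobs, $2$ and $\frac32$, move up by $h$. When every job has small expected size, our bounds meet: the approximation threshold is exactly $1+h$.
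\end{abstract}

\section{Introduction}

Makespan minimization on unrelated machines has a $2$-approximation and is NP-hard to approximate below $3/2$~\cite{LST}. In its stochastic version, job $j$ has a random size $X_{ij}$ on machine $i$. The distributions are known, and different jobs are independent. We must choose a set $J_i$ of jobs for each machine before seeing any sizes, so as to minimize
\[ \E\Big[\max_{i=1}^m\sum_{j\in J_i}X_{ij}\Big]. \]

Kleinberg, Rabani and Tardos~\cite{KRT} obtained a constant factor for identical machines. Gupta, Kumar, Nagarajan and Shen~\cite{GKNS} did so for unrelated machines. Their analysis ends with the bound $4b+10$, where $b$ is an unspecified constant derived from a lemma with threshold $17$. Later work has mainly treated other objectives or special distributions. We know of no small explicit ratio for general distributions, and of no inapproximability bound beyond the deterministic $3/2$. This paper addresses the question: \emph{how much does randomness add to the approximation ratio?}

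\subsection{Results and Techniques}

Let $u_1=1$ and $u_{r+1}=u_r(u_r+1)$, and put
\[ h=\sum_{r\ge1}\frac1{u_r}=1+\frac12+\frac16+\frac1{42}+\dots=1.69103\ldots \]

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time $(2+h+\eps)$-approximation algorithm for minimizing the expected makespan on unrelated machines.
\end{theorem}

To see where $h$ comes from, suppose a machine may exceed load $1$ with probability $c$. Call a job \emph{type $r$} if it has size $1/u_r$ with probability somewhat below $c^{1/(u_r+1)}$, and size $0$ otherwise. The machine can hold many jobs of one type, since more than $u_r$ of them rarely appear together. However, $\sum_{r\le R}1/(u_r+1)<1$ for every $R$. So if the machine holds one job of each of the first $R$ types, all of them appear with probability larger than $c$, and their total size is nearly $h$.

Our algorithm shows that this is the worst effect of randomness. We replace the effective size used in~\cite{KRT,GKNS} by a \emph{shifted size}, which removes a deterministic amount from a job and charges for the remaining tail. We prove that the shifted sizes on an optimal machine add up to essentially at most the optimum, with no constant-factor loss. Conversely, we prove that a load exceeds the sum of its shifted sizes by more than $h$ only rarely. An assignment LP then chooses a machine and an overflow probability for each job.

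\medskip\textbf{Lower Bounds.} In the \emph{configuration relaxation}, each machine chooses a distribution over sets of jobs, and each job must be covered with total probability one. The objective is the expected makespan when the machines sample their sets and job sizes independently.

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate the minimum expected makespan within $\frac32+h-\eps$. The integrality gap of the configuration relaxation is at least $2+h$.
\end{theorem}

\textbf{Fine Instances.} Call an instance \emph{fine} if every job--machine pair is either forbidden or satisfies $\E[X_{ij}]\le\OPT/m$. Deterministic fine instances admit an approximation scheme~\cite{LST}, so this class isolates the effect of randomness.

\begin{theorem}\label{thm:fine}
For every fixed $\eps>0$, fine instances have a polynomial-time $(1+h+\eps)$-approximation, and are NP-hard to approximate within $1+h-\eps$.
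\end{theorem}

For general instances we do not determine the threshold. It lies between $3.191$ and $3.692$, and the remaining gap of $1/2$ equals the long-standing deterministic gap. The exponent in our running time grows very quickly with $1/\eps$.

\subsection{Other Related Work}

Approximation schemes are known on identical machines for exponential~\cite{GI} and Poisson~\cite{DKLN} jobs. Norm objectives are treated in~\cite{Mol,IS}, and~\cite{AGIOS} gives a recent overview. Using different overflow probabilities on different machines is an idea of~\cite{GKNS}. Bounding an expected maximum by a threshold plus expected excesses is central to~\cite{IS}.

The closest work in spirit is by Bougeret, Jansen, Poss and Rohwedder~\cite{BJPR}, on a robust model in which an adversary enlarges a bounded number of jobs. They prove a ratio of $3$ and hardness $2-\eps$. Their thresholds are a precursor of our shifts, and their clause jobs are a precursor of the random jobs in our reduction. Forcing many job classes onto one machine also appears in~\cite{ABP}. The constant $h$ and the greedy argument in Lemma~\ref{lem:syl} come from bin packing~\cite{BC,LL}. The merging step in Lemma~\ref{lem:lb} is the standard trick for Problem~5 of the 2014 International Mathematical Olympiad.

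\section{Preliminaries}

Each distribution is given as a finite list of rational values and probabilities. Pairs $(i,j)$ may be forbidden. Fix an optimal assignment $\{J_i\}$, with loads $L_i$, makespan $M=\max_iL_i$ and value $\OPT=\E[M]>0$. To \emph{guess} a quantity means to try all of its polynomially many values.

We may assume that $1/\eps$ is an integer and at least $100$, and we prove ratios with error $O(\eps)$. Let $R$ be the least index with $u_R\ge1/\eps$, and set
\[ k_0=u_R,\qquad \sigma=\frac1{4k_0^2},\qquad N=\frac{2\,k_0!}{\sigma},\qquad \eta=\frac1N. \]
Finally, $c_0>0$ is a sufficiently small rational constant depending only on $\eps$. All inequalities below that need a parameter $c\le c_0$ to be small are ensured by this choice.

\medskip\textbf{Scaling.} Since $\sum_j\min_i\E[X_{ij}]$ lies between $\OPT$ and $m\,\OPT$, we can guess $A\in[\OPT/2,\OPT]$. We also guess the least positive multiples $t_0\le t_1$ of $\eps A$ with
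\[ \Pr[M\le t_0]\ge\eps,\qquad \Pr[M\le t_1]\ge 1/e. \]
Markov's inequality gives $t_1\le3\,\OPT$.

\begin{lemma}[Two Thresholds]\label{lem:thr}
For $a\in\{1,2\}$,
\[ a\,t_0+h\,t_1+\tfrac53\sum_i\E(L_i-t_1)^+\le(a+h+O(\eps))\,\OPT. \]
\end{lemma}
\begin{proof}
Up to an additive $(a+h)\eps A$, the left side is the integral over $s\ge0$ of
\[ a\,\mathbf 1_{s<t_0-\eps A}+h\,\mathbf 1_{s<t_1-\eps A}+\tfrac53\,\mathbf 1_{s\ge t_1}\sum_i\Pr[L_i>s]. \]
It suffices to bound this by $(a+h)\Pr[M>s]/(1-\eps)$. For $s<t_0-\eps A$, use $\Pr[M>s]>1-\eps$. For the other $s<t_1-\eps A$, use $\Pr[M>s]>1-1/e>h/(1+h)$. For $s\ge t_1$, independence and convexity give
\[ \sum_i\Pr[L_i>s]\le-\ln\Pr[M\le s]\le\frac{\Pr[M>s]}{1-1/e}, \]
and $\frac53/(1-1/e)<2.64<1+h$.
\end{proof}

From now on we scale so that $t_1=1$, and write $t=t_0\le1$. Then $1/3\le\OPT\le2/\eps$.

\subsection{Truncation, and Light and Heavy Machines}

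Let $Y_{ij}=\min(X_{ij},1)$ and $L_i'=\sum_{j\in J_i}Y_{ij}$. Then
\begin{equation}\label{eq:split}
(L_i-1)^+=(L_i'-1)^++\sum_{j\in J_i}(X_{ij}-1)^+.
\end{equation}
Let $c_i^*$ be the least multiple of $\eps/m$ strictly larger than $\E(L_i'-1)^++\eps^2\Pr[L_i>t]$. Since $\sum_i\Pr[L_i>t]\le\ln(1/\eps)\le1/\eps$, we have
\begin{equation}\label{eq:levels}
\sum_i\big(c_i^*-\E(L_i'-1)^+\big)\le2\eps.
\end{equation}
Machine $i$ is \emph{heavy} if $c_i^*>c_0$, and \emph{light} otherwise. The last display in the proof of Lemma~\ref{lem:thr} gives $\sum_i\E(L_i-1)^+\le1.6\,\OPT$. Hence there are at most $H=\lceil4/(\eps c_0)\rceil$ heavy machines, and we guess them.

\subsection{Shifted Size}

For $k\ge2$, let
\[ x_k=\frac1k+\frac1{k(k+1)},\qquad b_k=\frac{k^5(k+1)^{1/k}}2. \]

\begin{definition}[Shifted Size]
Let $Y$ be a $[0,1]$-valued random variable, let $0<c\le c_0$ be a \emph{level}, and put $\lambda=(1-\sigma)\ln(1/c)$. The \emph{shift} $d=d_c(Y)$ is the least $d\ge0$ such that
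\begin{align}
\Pr[Y>d+1/k]&\le c^{(1-\sigma)/k}&&(2\le k\le N),\tag{S1}\\
\Pr[Y>d+x_k]&\le((k+1)c)^{1/k}&&(2\le k\le k_0),\tag{S2}\\
\E\big[e^{\lambda\min(Y-d,\eta)}\big]&\le1.\tag{S3}
\end{align}
The \emph{shifted size} is $p_c(Y)=d+v_c(Y)+z_c(Y)$, where
\[ v_c(Y)=\sum_{k=2}^{k_0}\frac{\Pr[Y>d+x_k]}{b_k\,c^{1/k}},\qquad
z_c(Y)=\frac{\eps}{N^2}\sum_{k=2}^N\frac{\Pr[Y>d+1/k]}{c^{(1-\sigma)/k}}. \]
\end{definition}

The least $d$ exists because the left sides are right-continuous and $d=1$ is feasible. If $d=0$, then (S3) forces $Y=0$ almost surely.

\subsection{Three Useful Lemmas}

\begin{lemma}\label{lem:events}
Fix $k$, and let $\rho$ be small enough in terms of $k$. If independent events have probabilities $r_j\le\rho$ with $\sum_jr_j>1.01k\rho$, then at least $k$ of them occur with probability more than $\rho^k$.
\end{lemma}
\begin{proof}
Decrease the probabilities until their sum is $(k+0.01)\rho$. Exactly $k$ events occur with probability at least $(1-(k+1)\rho)\,e_k(r)$, where $e_k$ is the elementary symmetric polynomial. Moving two coordinates apart while fixing their sum does not increase $e_k$. Thus $e_k(r)\ge e_k(\rho,\dots,\rho,\rho/100)=(1+k/100)\rho^k$.
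\end{proof}

For $X\ge0$, let $\psi_0(X)=\E[X]$ and $\psi_s(X)=-\frac1s\ln\E[e^{-sX}]$ for $s\ge1$. These quantities lie in $[0,\E[X]]$ and are additive over independent sums.

\begin{lemma}\label{lem:laplace}
For each $\theta>0$ there are $s_0$ and $\theta'>0$ with the following property. For $L\ge0$, the values $\psi_0(L),\dots,\psi_{s_0}(L)$, each known within $\theta'$, determine $\E(L-1)^+$ within $\theta$.
\end{lemma}
\begin{proof}
We have $(x-1)^+=x-\min(x,1)$, and $\min(x,1)$ is a continuous function of $e^{-x}\in[0,1]$. Approximate this function uniformly by a polynomial, and let $s_0$ be its degree. The expectation of the polynomial is a fixed linear combination of the numbers $e^{-s\psi_s(L)}$, each of which is $s$-Lipschitz in $\psi_s(L)$.
\end{proof}

A number in $(1/k,1/(k-1)]$ is said to have \emph{class} $k$. For $r\ge2$, \emph{pattern $r$} is the list of classes $(u_1+1,\dots,u_{r-1}+1,u_r)$. The first patterns are $(2,2)$, $(2,3,6)$ and $(2,3,7,42)$. In each pattern, the reciprocals sum to $1$ and the product is $u_r^2$. A collection of numbers \emph{contains} a pattern $(k_1,\dots,k_r)$ if it has $r$ distinct members exceeding $x_{k_1},\dots,x_{k_r}$ respectively. Put $\delta_2=0.31$, and $\delta_r=2/(u_r^3-u_r)$ for $r\ge3$.

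\begin{lemma}\label{lem:syl}
Let $y_1,\dots,y_l\in(0,1]$ have classes $k_1\le\dots\le k_l$. Let $f\ge0$, and suppose $f+\sum_i1/k_i\le1+4\sigma$. Then either $f+\sum_iy_i\le h+4\eps$, or, for some $2\le r<R$, the $y_i$ contain pattern $r$ and $f+\sum_iy_i\le h+\delta_r+4\eps$.
\end{lemma}
\begin{proof}
Give $y_i$ weight $1/k_i$ and give $f$ weight $f$. Let $r$ be the first index with $r=R$, or $r>l$, or $k_r\ne u_r+1$. The first $r-1$ numbers have weight $1-1/u_r$ and sum at most $\sum_{i<r}1/u_i$. The rest, including $f$, have weight at most $1/u_r+4\sigma$. A number of class $k$ is at most $k/(k-1)\le2$ times its weight.

If $r=R$, the rest sum to at most $2/k_0+8\sigma\le4\eps$. If $r>l$ or $k_r\ge u_r+2$, they sum to at most
\[ \Big(1+\frac1{u_r+1}\Big)\Big(\frac1{u_r}+4\sigma\Big)\le\frac1{u_r}+\frac1{u_{r+1}}+8\sigma. \]
In both cases the first alternative holds.

Otherwise $k_r\le u_r$, so $r\ge2$. In fact $k_r=u_r$, because $1/(u_r-1)>1/u_r+4\sigma$. Put $\Delta(k)=1/(k-1)-x_k=2/(k^3-k)$. The total is at most
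\[ \sum_{i<r}\frac1{u_i}+\frac1{u_r-1}+8\sigma=\sum_{i\le r+1}\frac1{u_i}+\Delta(u_r)+8\sigma, \]
and this is at most $h+\delta_r+4\eps$. (For $r=2$, use $2<h+0.31$.) If $y_i\le x_{k_i}$ for some $i\le r$, the displayed bound improves by $\Delta(k_i)\ge\Delta(u_r)$, which gives the first alternative. If not, the $y_i$ contain pattern $r$.
\end{proof}

\section{Makespan Minimization}

We prove Theorem~\ref{thm:main} in three steps. Section~\ref{sec:lb} shows that the optimum is feasible for an LP built from shifted sizes. Section~\ref{sec:round} rounds the LP, and Section~\ref{sec:an} bounds the expected makespan of the result.

\subsection{A Sharp Lower Bound}\label{sec:lb}

\begin{lemma}[Valid Inequalities]\label{lem:lb}
Let $c\le c_0$ and $0\le t\le1$. Let $Y_j\in[0,1]$ be independent, and suppose their sum $L$ satisfies $\E(L-1)^+<c$ and $\Pr[L>t]\le c/\eps^2$. Then
\[ \sum_jv_c(Y_j)\le\frac16\qquad\text{and}\qquad\sum_jp_c(Y_j)\le t+3\eps. \]
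\end{lemma}
\begin{proof}
Write $d_j=d_c(Y_j)$, $D=\sum_jd_j$ and $V=\sum_jv_c(Y_j)$. Discard the jobs with $d_j=0$. Call an event \emph{likely} if its probability exceeds $c/\eps^2$. If $L\ge s$ on a likely event, then $s\le t$.

\medskip\emph{Step 1: the tail terms.} If $k$ of the events $Y_j>d_j+1/k$ occur, then $L>1$. By (S1) and Lemma~\ref{lem:events}, their probabilities sum to at most $1.01k\,c^{(1-\sigma)/k}$, since $c^{1-\sigma}>c/\eps^2$. Hence $\sum_jz_c(Y_j)\le\eps$.

If $k$ of the events $Y_j>d_j+x_k$ occur, then $L-1>1/(k+1)$. This has probability less than $(k+1)c$. By (S2) and Lemma~\ref{lem:events}, their probabilities sum to at most $1.01k((k+1)c)^{1/k}$. So the total contribution $V_k$ of index $k$ to $V$ satisfies
\begin{equation}\label{eq:Vk}
V_k\le\frac{2.02}{k^4},\qquad\text{and hence}\qquad V\le2.02\Big(\frac{\pi^4}{90}-1\Big)<\frac16.
\end{equation}
It remains to prove $D+V\le t+\eps+2\eta$.

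\medskip\emph{Step 2: weights.} Since $d_j>0$ is minimal, at least one of the following holds for job $j$. Fix one such statement for each job.
\begin{enumerate}
\item[(a)] The event $\mathcal E_j=\{Y_j\ge d_j+1/k_j\}$ has probability at least $c^{(1-\sigma)/k_j}$, for some $2\le k_j\le N$.
\item[(b)] The event $\mathcal E_j=\{Y_j\ge d_j+x_{k_j}\}$ has probability at least $((k_j+1)c)^{1/k_j}$, for some $2\le k_j\le k_0$.
\item[(c)] Condition (S3) holds with equality.
\end{enumerate}
Jobs of kinds (a) and (b) are \emph{discrete}, and have weight $w_j=1/k_j$. We write $w(S)$ and $d(S)$ for sums over a set $S$.

No set $S$ of kind-(b) jobs has weight exactly $1$. Otherwise, the event $\bigcap_{j\in S}\mathcal E_j$ and the weighted AM--GM inequality would give
\[ \E(L-1)^+\ge c\prod_{j\in S}(k_j+1)^{w_j}\cdot\sum_{j\in S}\frac{w_j}{k_j+1}\ge c. \]
So in any discrete set $S$ with $w(S)\le1$, the kind-(b) jobs weigh at most $1-1/k_0!$. Since $\sigma/k_0!=2\eta$, we get
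\begin{equation}\label{eq:disc}
\Pr\Big[\bigcap_{j\in S}\mathcal E_j\Big]\ge c^{(1-\sigma)w(S)+\sigma-2\eta}.
\end{equation}

Next we give a single weight to the set $F$ of kind-(c) jobs. Let $Z_j=\min(Y_j-d_j,\eta)$, $Z=\sum_{j\in F}Z_j$ and $L_F=\sum_{j\in F}Y_j$. The formula $\widetilde\Pr[\mathcal E]=\E[e^{\lambda Z}\mathbf 1_{\mathcal E}]$ defines a probability measure. For $s\ge0$, stop the partial sums of $Z$ when they first exceed $s$. At that point the partial sum is at most $s+\eta$, and $L_F>s$. The remaining factors $e^{\lambda Z_j}$ have mean one, so
\begin{equation}\label{eq:stop}
\widetilde\Pr[Z>s]\le e^{\lambda(s+\eta)}\Pr[L_F>s].
\end{equation}
In particular $\widetilde\Pr[Z>1]\le c^{\sigma-\eta}/\eps^2\le1/2$. Also $\widetilde\Pr[Z\le-\eta]\le e^{-\lambda\eta}\le1/4$. Hence, for some $a\in\{-\eta,0,\dots,1-\eta\}$, we have $\widetilde\Pr[a<Z\le a+\eta]\ge\eta/8$. Set $w_F=\max(a,0)<1$. Then
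\begin{equation}\label{eq:fluid}
\Pr[Z\ge w_F-\eta]\ge\tfrac\eta8e^{-\lambda(w_F+\eta)},\qquad
\Pr[L_F\ge s]\ge\tfrac\eta8e^{-\lambda(s+\eta)}\quad(0\le s\le w_F).
\end{equation}
The second inequality is trivial for $s=0$, and otherwise follows from \eqref{eq:stop}.

Multiply \eqref{eq:disc} by either bound in \eqref{eq:fluid}. When the total weight used is at most $1$, the product is at least $\frac\eta8c^{1-\eta}$, so the joint event is likely. Since $L_F\ge d(F)+Z$, every discrete set $S$ satisfies
\begin{align}
d(S)&\le t-w(S)-s&&\text{if }0\le s\le w_F\text{ and }w(S)+s\le1,\label{eq:P1}\\
d(S)+d(F)&\le t-w(S)-w_F+\eta&&\text{if }w(S)+w_F\le1.\label{eq:P2}
\end{align}
Let $W$ be $w_F$ plus the weight of all discrete jobs.

\medskip\emph{Step 3: the case $W\le1$.} By \eqref{eq:P2}, $D\le t-W+\eta$. We are done if $W\ge1/6$ or $V\le\eps$. Otherwise let $k$ be least with $V_k>\eps/k_0$. By \eqref{eq:Vk}, $V\le\eps+1/k$.

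The event that some $Y_j$ exceeds $d_j+x_k$ has probability at least $(\eps/k_0)c^{1/2}$. The event that $Z\ge-\eta$ and all $\mathcal E_j$ occur has probability at least $\frac\eta8c^{W+\eta}$. Both events are increasing in the $Y_j$. By Harris's inequality~\cite{Har}, increasing events of independent variables are nonnegatively correlated. As $W<1/6$, the intersection is therefore likely.

For $j\in F$ we have $Y_j-d_j=Z_j+(Y_j-d_j-\eta)^+$. So on the intersection, $L\ge D+x_k-2\eta$. Thus $D+1/k\le t+2\eta$, as required.

\medskip\emph{Step 4: the case $W>1$.} We show that $D\le t-1/6+\eta$. Start with each discrete job as a \emph{block}, and call a block of weight $1/l$ an $l$-block. Repeatedly merge two $2l$-blocks into one $l$-block. By \eqref{eq:P1}, no discrete set has weight exactly $1$. So we end with no $1$-block, at most one $l$-block for even $l$, and at most $l-1$ of them for odd $l$.

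Let $k\ge2$ be largest such that $F$ and the $l$-blocks with $l\ge k$ together weigh more than $1$. A $k$-block exists. Let the \emph{tail} consist of $F$ and the $l$-blocks with $l>k$. Put the other blocks into $\lceil k/2\rceil$ groups, according to $l\in\{2\},\{3,4\},\{5,6\},\dots$. The tail and each group weigh at most $1$.

Add $k$-blocks to the tail until the next one would bring its weight above $1$. By \eqref{eq:P2}, the shifts in the tail sum to at most $t-1+1/k+\eta$.

Similarly, fill any one group with $l$-blocks having $l\ge k$ that it does not already contain. If one does not fit, the weight is above $1-1/k$. If all fit, some $s\le w_F$ completes the weight to $1$. Either way, \eqref{eq:P1} shows that the group's shifts sum to at most $1/k$. Therefore
\[ D\le t-1+\frac{\lceil k/2\rceil+1}{k}+\eta. \]
For $k\ge4$, the fraction is at most $4/5$. For $k=2$, the only group is filled using blocks of weight at most $1/3$, so its bound improves from $1/2$ to $1/3$. For $k=3$, a $2$-block and a $3$-block together weigh $5/6$, so the bound for the first group improves from $1/3$ to $1/6$. In these two cases the fraction is replaced by $5/6$.
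\end{proof}

\textbf{The LP.} Take $s_0$ and $\theta'$ from Lemma~\ref{lem:laplace} with $\theta=\eps/H$. Let $Q=H(s_0+1)$ and $\gamma=\theta'/(4Q)$. On each heavy machine $i$, the optimum has at most $2/(\eps\gamma)$ jobs with $\E[X_{ij}]>\gamma$. Guess these jobs and assign them. For each $s\le s_0$, also guess an interval $I_{is}$ of length $\theta'/2$ containing the sum of $\psi_s(X_{ij})$ over the other jobs of $J_i$.

Each remaining job $j$ has two kinds of \emph{options}:
\begin{itemize}
\item A heavy option $(i,j)$ for each heavy machine $i$ with $\E[X_{ij}]\le\gamma$. Its cost is zero.
\item A light option $(i,j,c)$ for each allowed light machine $i$ and each positive multiple $c\le c_0$ of $\eps/m$ with $p_c(Y_{ij})\le t+3\eps$. Its size is $p_c(Y_{ij})$, and its cost is
\[ \kappa_{ijc}=\E(X_{ij}-1)^++c\,\big(10\,v_c(Y_{ij})+\eps\,p_c(Y_{ij})\big). \]
\end{itemize}
We minimize $\sum\kappa_{ijc}\,y_{ijc}$ over $y\ge0$, subject to
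\begin{align*}
\sum_{i,c}y_{ijc}+\sum_iy_{ij}&=1&&\text{for each remaining job }j,\\
\sum_{j,c}p_c(Y_{ij})\,y_{ijc}&\le t+3\eps&&\text{for each light machine }i,\\
\sum_j\psi_s(X_{ij})\,y_{ij}&\in I_{is}&&\text{for each heavy machine }i\text{ and }s\le s_0.
\end{align*}

\begin{proposition}\label{prop:lp}
For correct guesses, the LP is feasible and has value at most
\[ \big(\tfrac53+2\eps\big)\Big(2\eps+\sum_{i\text{ light}}\E(L_i-1)^+\Big). \]
\end{proposition}
\begin{proof}
Use the optimal assignment, with level $c_i^*$ for every job on a light machine $i$. Lemma~\ref{lem:lb} gives feasibility. It also bounds the cost on $i$ by $\sum_{j\in J_i}\E(X_{ij}-1)^++(\frac53+2\eps)c_i^*$. Now apply \eqref{eq:split} and \eqref{eq:levels}.
\end{proof}

\subsection{The Rounding}\label{sec:round}

We use the iterative-relaxation form~\cite{LRS} of Shmoys--Tardos rounding~\cite{ST}, with a constant number of side constraints. Let $p_{\max}$ be the largest size of a light option.

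\begin{lemma}\label{lem:round}
An LP solution can be rounded in polynomial time to one option per job, so that the cost does not increase, each light machine has total size at most $t+3\eps+p_{\max}$, and each heavy-machine sum changes by at most $\theta'/2$.
\end{lemma}
\begin{proof}
Replace the at most $Q$ heavy-machine constraints by equalities at their current values. Call all light machines \emph{active}. Repeatedly move to an optimal vertex and freeze the integral variables.

Suppose the set $\mathcal F$ of fractional options involves $n'$ jobs, and $a$ machines are active. Then $|\mathcal F|\le n'+a+Q$. The fractional values sum to $n'$, so
\begin{equation}\label{eq:count}
\sum_{o\in\mathcal F}(1-y_o)\le a+Q.
\end{equation}
If some active machine contributes at most $1$ to this sum, deactivate it and drop its constraint. Its total size can later grow by at most $p_{\max}$.

If there is no such machine, the heavy options contribute at most $Q$ to \eqref{eq:count}. Assign each job that has a fractional heavy option entirely to one such option $o$. This changes the job's heavy variables by at most $2(1-y_o)$ in $\ell_1$-norm. So each heavy-machine sum changes by at most $2Q\gamma=\theta'/2$, while the cost and the light sizes do not increase.

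All heavy variables are now integral. Drop the equalities and continue, with \eqref{eq:count} holding for $Q=0$. While $a>0$, some machine can be deactivated. When $a=0$, the vertex is integral.
\end{proof}

\subsection{The Analysis}\label{sec:an}

After rounding, the jobs on one machine may have different levels. The next lemma allows this.

\begin{lemma}[Bounding the Overflow]\label{lem:ub}
Let $Y_j\in[0,1]$ be independent, with levels $c_j\le c_0$ and sum $L$. Write $p_j=p_{c_j}(Y_j)$ and $v_j=v_{c_j}(Y_j)$. If $\sum_jp_j\le B\le3$, then
\[ \E(L-B-h-4\eps)^+\le\sum_jc_j(10v_j+\eps p_j). \]
\end{lemma}
\begin{proof}
Let $d_j$ be the shifts, and put $U_j=Y_j-d_j$, $Z_j=\min(U_j,\eta)$ and $V=\sum_jv_j$. Then
\begin{equation}\label{eq:LB}
L-B\le\sum_jU_j-V.
\end{equation}
Let $\hat c=\sigma^{-1}\sum_jc_jp_j\le3c_0/\sigma$. If $\hat c=0$, then $L=0$ and we are done. Otherwise put $\lambda=(1-\sigma)\ln(1/\hat c)\ge1$.

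Say that $j$ \emph{jumps} if $U_j>\eta$, and in that case let $k_j\in[2,N]$ be the class of $U_j$. Define
\[ \Gamma=\sum_{j\text{ jumps}}\frac1{k_j}+\Big(\sum_{j\text{ does not jump}}Z_j\Big)^+. \]
Then $\sum_jU_j\le2\Gamma$. We treat large and small values of $\Gamma$ separately.

\medskip\emph{Large $\Gamma$.} By the definition of $z_c$, and since $x^a\le1+x$ for $a\in[0,1]$,
\begin{equation}\label{eq:rate}
\sum_j\Pr[U_j>1/k]\le\frac{N^2}\eps\,e^{-\lambda/k}\sum_jp_j\Big(1+\frac{c_j}{\hat c}\Big)\le\frac{4N^2}\eps\,e^{-\lambda/k}.
\end{equation}
We also claim that
\begin{equation}\label{eq:mgf}
\ln\E[e^{\lambda Z_j}]\le\lambda\,p_jc_j/\hat c.
\end{equation}
Let $\lambda_j=(1-\sigma)\ln(1/c_j)$. If $\lambda\le\lambda_j$, the left side of \eqref{eq:mgf} is nonpositive by (S3) and Jensen's inequality.

Otherwise let $\Lambda(s)=\ln\E[e^{s\min(Y_j,\eta)}]$. Since $\min(Y_j,\eta)\le Z_j+d_j$, condition (S3) gives $\Lambda(\lambda_j)\le\lambda_jd_j$. A variable in $[0,\eta]$ has variance at most $\eta$ times its mean, so $\Lambda''\le\eta\Lambda'$. Therefore
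\[ \frac{\Lambda(\lambda)}\lambda=\int_0^1\Lambda'(\lambda s)\,ds\le e^{\eta(\lambda-\lambda_j)}\frac{\Lambda(\lambda_j)}{\lambda_j}\le\frac{c_j}{\hat c}\,d_j. \]
As $Z_j\le\min(Y_j,\eta)$, this proves \eqref{eq:mgf}.

It follows that $\E[\exp(\lambda\sum_{j\in S}Z_j)]\le e^{\lambda\sigma}$ for every fixed set $S$. Sum over all possible sets of jumping jobs and their classes, and use independence and \eqref{eq:rate}:
\[ \E[e^{\lambda\Gamma}]\le(1+e^{\lambda\sigma})\prod_j\Big(1+\sum_{k=2}^Ne^{\lambda/k}\Pr[U_j>1/k]\Big)\le Ce^{\lambda\sigma},\qquad C=2e^{4N^3/\eps}. \]
Thus $\Pr[\Gamma>s]\le Ce^{-\lambda(s-\sigma)}$. Integrating, and taking $c_0$ small, we obtain
\begin{equation}\label{eq:large}
\E\big[2\Gamma\,\mathbf 1_{\Gamma>1+4\sigma}\big]\le6Ce^{-\lambda(1+3\sigma)}\le6C\hat c^{\,1+\sigma}\le\eps\sigma\hat c=\eps\sum_jc_jp_j.
\end{equation}

\emph{Small $\Gamma$.} By Lemma~\ref{lem:syl} and \eqref{eq:LB}, the event $\Gamma\le1+4\sigma$ contributes at most
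\begin{equation}\label{eq:pat}
\sum_{2\le r<R}(\delta_r-V)^+\,\Pr[\text{the }U_j\text{ contain pattern }r].
\end{equation}
Let $G=\sum_jc_jv_j$ and $\mu_k=\sum_j\Pr[U_j>x_k]$. Let $V_k$ be the contribution of index $k$ to $V$. H\"older's inequality gives
\[ \mu_k\le b_k\,V_k^{1-1/k}\,G^{1/k}. \]
Pattern $2$ has probability at most $\mu_2^2/2$. Any other pattern has probability at most the product of its $\mu_k$'s. We bound the terms of \eqref{eq:pat} in turn.
\begin{itemize}
\item For $r=2$, we have $b_2^2=768$. The term is at most $384(\delta_2-V)^+VG\le96\,\delta_2^2G<9.23\,G$.
\item For $r=3$, we have $\delta_3=1/105$ and $b_2b_3b_6<2.9\cdot10^7$. Also
\[ V_2^{1/2}V_3^{2/3}V_6^{5/6}\le(V_2V_3V_6\,V)^{1/2}\le V^2/\sqrt{27}, \]
and $(\delta_3-V)^+V^2\le4\delta_3^3/27$. So the term is at most $0.72\,G$.
\item For $r\ge4$, use $b_k\le k^5$. The term is at most $\delta_r^4u_r^{10}G\le17G/u_r^2$. These terms sum to less than $0.01\,G$.
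\end{itemize}
So \eqref{eq:pat} is at most $10G$. Adding \eqref{eq:large} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each guess with a feasible LP, solve it and round. Let $\widetilde L_i$ be the resulting loads, and let $B=t+3\eps+p_{\max}\le3$. The makespan is at most $B+h+4\eps$ plus the sum of all excesses over this value. Apply Lemma~\ref{lem:ub} to the truncated sizes on each light machine, and add the parts $(X_{ij}-1)^+$. The expected makespan is then at most
\begin{equation}\label{eq:cert}
B+h+4\eps+(\text{LP value})+\sum_{i\text{ heavy}}\E(\widetilde L_i-1)^+.
\end{equation}
This holds whether or not the guess is correct. By Lemma~\ref{lem:laplace}, we can compute \eqref{eq:cert} within $\eps$. We output the assignment whose computed bound, increased by $\eps$ and converted to the original units, is smallest.

For the correct guess, $|\psi_s(\widetilde L_i)-\psi_s(L_i)|\le\theta'$ for all heavy $i$ and all $s\le s_0$. So the last sum in \eqref{eq:cert} is at most $\sum_{i\text{ heavy}}\E(L_i-1)^++O(\eps)$. By Proposition~\ref{prop:lp} and $\OPT\ge1/3$, the bound \eqref{eq:cert} is at most
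\begin{equation}\label{eq:final}
t+p_{\max}+h+\tfrac53\sum_i\E(L_i-1)^++O(\eps)\,\OPT.
\end{equation}
Since $p_{\max}\le t+3\eps$, Lemma~\ref{lem:thr} with $a=2$ completes the proof.
\end{proof}

\paragraph{Precision.} Lemma~\ref{lem:ub} holds for any shifts satisfying (S3), with $v$ and $z$ evaluated at those shifts. Raising a shift does not increase $v$ or $z$. Raising it by $\eps/n$ gives inverse-polynomial slack in (S3), so binary search finds a valid shift within $O(\eps/n)$ of the true one. Thus polynomially many bits suffice, at a further loss of $O(\eps)$.

\section{Lower Bounds}\label{sec:hard}

We turn a deterministic gap $\rho$ into a stochastic gap $\rho+h$. Call a deterministic instance with $m_0$ machines and $n_0$ jobs \emph{$(\rho,\alpha)$-robust} if every assignment of at least $(1-\alpha)n_0$ jobs gives load at least $\rho$ to more than $\alpha m_0$ machines. We use three published results.
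\begin{itemize}
\item \cite{GL} For all $k\ge2$ and $\beta>0$, given a $2k$-uniform hypergraph, it is NP-hard to distinguish two cases. In the first, some $k$-coloring of the vertices puts every color in every edge. In the second, every independent set contains at most a $\beta$ fraction of the vertices.
\item \cite{Pet} There are constants $\Delta$ and $\delta>0$ such that, for 3-dimensional matching with parts of size $n$ and every element in between $1$ and $\Delta$ triples, it is NP-hard to distinguish optimum $n$ from optimum at most $(1-\delta)n$.
\item \cite{VW} For each $\eps>0$, some deterministic instance has optimum at least $2-\eps$ and a configuration-LP solution using only sets of load at most $1$.
\end{itemize}

\subsection{The Construction}

Fix $\rho\le2$ and $\alpha>0$. Choose an integer $1/\beta\ge(R+4)/\alpha$, and let $k=R/\beta$ and $U=u_{R+1}$. The inputs are a deterministic instance $\mathcal I$, a hypergraph $(\mathcal V,\mathcal H)$ with $\nu=|\mathcal V|$, and an integer $g\ge1$. Set
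\[ S=\frac{m_0\,\nu\,|\mathcal H|^U(2\nu)^R}{\eps^2},\qquad T=\frac{S^{U-1}(2\nu)^R}{\eps},\qquad \pi_r=S^{-U/(u_r+1)}\quad(r\le R). \]
The exponents are integers. Since $\sum_{r\le R}1/(u_r+1)=1-1/U$, we have $\prod_r\pi_r=S^{-(U-1)}$.

The stochastic instance consists of $T$ disjoint \emph{components}. Each component contains the following.
\begin{itemize}
\item A copy of $\mathcal I$ for each $v\in\mathcal V$, on machines $(i,v)$.
\item One \emph{spare} machine, on which each job of these copies has size $1/(\beta\nu n_0)$.
\item For each machine $i$ of $\mathcal I$, edge $e\in\mathcal H$ and $r\le R$, a set of $g$ independent jobs of \emph{type} $r$. Each is allowed on the machines $(i,v)$ with $v\in e$. It has size $1/u_r$ with probability $\pi_r/g$, and size $0$ otherwise.
\end{itemize}
All other pairs are forbidden. For fixed $\eps$ and $\alpha$, the construction has size polynomial in the inputs and $g$.

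\begin{lemma}[Completeness]\label{lem:yes}
If $\mathcal I$ has makespan at most $1$ and the hypergraph has a $k$-coloring with every color in every edge, then $\OPT\le1+\eps$.
\end{lemma}
\begin{proof}
Number the colors so that $1,\dots,R$ are the least frequent. Together they cover at most $\beta\nu$ vertices. Move the copies of $\mathcal I$ at these vertices to the spare machine, and schedule the other copies with makespan at most $1$. Send the type-$r$ jobs of $(i,e)$ to a machine $(i,v)$ where $v\in e$ has color $r$.

Suppose a machine holds type-$r$ jobs, of which $K$ are nonzero. Its expected excess over $1$ is
\[ \E(K/u_r-1)^+\le\E\binom K{u_r+1}\le(|\mathcal H|\pi_r)^{u_r+1}\le|\mathcal H|^US^{-U}. \]
Summing over at most $Tm_0\nu$ such machines gives at most $\eps$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If $\mathcal I$ is $(\rho,\alpha)$-robust and every independent set has at most $\beta\nu$ vertices, then $\OPT\ge(1-\eps)(\rho+h-\eps)$.
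\end{lemma}
\begin{proof}
Fix an assignment and a component. We may assume that the spare machine has load at most $4$. It then holds at most a $4\beta$ fraction of the deterministic jobs.

Call $(i,v)$ \emph{$r$-marked} if it holds at least $g/\nu$ jobs of type $r$. For fixed $i$ and $r$, every edge contains a marked vertex, so the unmarked vertices form an independent set. Thus at most an $R\beta$ fraction of the machines $(i,v)$ miss some mark.

By averaging, some copy of $\mathcal I$ has at most an $\alpha$ fraction of its jobs on the spare machine and at most an $\alpha$ fraction of its machines missing a mark. By robustness, one of its machines has deterministic load at least $\rho$ and all $R$ marks. On this machine, a job of every type is nonzero with probability at least
\[ \prod_{r\le R}\big(1-e^{-\pi_r/\nu}\big)\ge\prod_{r\le R}\frac{\pi_r}{2\nu}=\frac1{\eps T}. \]
Its load is then at least $\rho+\sum_{r\le R}1/u_r\ge\rho+h-\eps$. The components are independent, so this happens in some component with probability at least $1-e^{-1/\eps}\ge1-\eps$.
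\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\textbf{Hardness.} Let $\mathcal I$ be the instance of~\cite{LST} built from a 3-dimensional matching instance. There is one machine per triple. An element of the first part that lies in $l$ triples gives $l-1$ \emph{big} jobs of size $1$. Every other element gives one \emph{small} job of size $1/2$. A job is allowed on the triples containing its element. A perfect matching gives makespan $1$.

Suppose instead that every matching has size at most $(1-\delta)n$. We claim that $\mathcal I$ is $(3/2,\alpha)$-robust for $\alpha=\delta/(3(\Delta+1)^2)$. If not, take a violating assignment and empty its machines of load at least $3/2$. We have $m_0\le\Delta n$ and $n_0\le(\Delta+1)n$, and each machine admits at most $\Delta+1$ jobs. So $\ell\le\alpha(\Delta+1)^2n$ jobs are now unassigned, say $\ell_1$ big and $\ell_2$ small.

Every machine holds either one big job or at most two small jobs. Exactly $n+\ell_1$ machines have no big job, and they hold $2n-\ell_2$ small jobs. So at least $n-\ell$ of them hold two. These triples are disjoint in the second and third parts, and deleting at most $\ell_1$ of them makes them disjoint in the first part. This gives a matching of size at least $n-2\ell>(1-\delta)n$, a contradiction.

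Now apply the reductions of~\cite{Pet} and~\cite{GL} to the same formula, and run the construction with $g=1$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, it is NP-hard to distinguish $\OPT\le1+\eps$ from $\OPT\ge(1-\eps)(\frac32+h-\eps)$.

\medskip\textbf{Integrality Gap.} Let $\mathcal I$ be the instance of~\cite{VW}. It is $(2-\eps,\alpha)$-robust for $\alpha=1/(m_0+n_0+1)$. Use $g=1$ and the complete $k$-uniform hypergraph on $\nu=k^2$ vertices, whose independent sets have fewer than $k\le\beta\nu$ vertices. Lemma~\ref{lem:no} gives $\OPT\ge(1-\eps)(2+h-2\eps)$.

In the relaxation, for each $r\le R$, machine $(i,v)$ takes all of its allowed type-$r$ jobs with probability $1/k$. With the remaining probability $1-\beta$, it follows the configuration-LP solution of $\mathcal I$. The spare machine takes the jobs of $\beta\nu$ uniformly chosen copies. Every job is covered with total probability one, and the calculation in Lemma~\ref{lem:yes} bounds the objective by $1+\eps$. \qed

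\section{Fine Instances}

We now prove Theorem~\ref{thm:fine}.

\medskip\textbf{The Algorithm.} Run the algorithm of Theorem~\ref{thm:main} and consider the correct guess. Every light option has $c\ge\eps/m$, so its truncated size $Y$ satisfies $\E[Y]\le\OPT/m\le2c/\eps^2$. Hence $\Pr[Y>\eta/2]\le4Nc/\eps^2$.

For small $c$, conditions (S1) and (S2) therefore hold at $d=\eta$. So does (S3), since
\[ \E\big[e^{\lambda\min(Y-\eta,\eta)}\big]\le e^{-\lambda\eta/2}+c^{-1/2}\cdot\frac{4Nc}{\eps^2}\le1. \]
Thus $d_c(Y)\le\eta$. The same tail bound gives $v_c(Y)+z_c(Y)=O_\eps(c^{1/2})$, so $p_{\max}\le\eps$. Now \eqref{eq:final} and Lemma~\ref{lem:thr} with $a=1$ give the ratio $1+h+O(\eps)$.

\medskip\textbf{Hardness.} Let $\mathcal I$ have one machine and $n_0$ jobs of size $1/n_0$. It has makespan $1$ and is $(1-\eps,\eps)$-robust. Apply the construction of Section~\ref{sec:hard} to $\mathcal I$ and the hypergraph of~\cite{GL}. The number $m$ of machines does not depend on $n_0$ or $g$, so we may take $n_0=g=2m$.

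Since $\beta\nu\ge1$, every allowed pair has expected size at most $1/(2m)$. Also $\OPT\ge1/2$: if a spare machine has load below $1/2$, some copy of $\mathcal I$ keeps more than half of its jobs. So the instance is fine. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, it is NP-hard to distinguish $\OPT\le1+\eps$ from $\OPT\ge(1-\eps)(1+h-2\eps)$. \qed

\end{document}
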